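\documentclass[10pt]{article}

\usepackage{tikz, float}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}

\begin{document}
\baselineskip = 15pt

\title{Undecidability of Translational Tiling of the Plane\\ Using Both a Polyomino and a Domino}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How few connected tiles make translational tiling of the plane undecidable? Yang and Zhang obtained undecidability with three connected tiles in dimension four. One connected tile is now known to suffice in dimension three, while the best result in the plane needs four. We show that if every tile has to be used, then two connected tiles suffice in the plane, and one of them can be the horizontal domino. That is, no algorithm decides whether a given simply connected polyomino occurs in a tiling by translates of itself and of the domino. For this form of the problem, the dimension, the number of tiles in the plane and the size of the fixed tile are all the smallest possible. The requirement that both tiles be used can be dropped if four fixed cells are removed from the plane.
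\end{abstract}

\section{Introduction}

A \textit{tile} is a finite non-empty subset of $\mathbb{Z}^n$. Its points are called \textit{cells} and are drawn as unit cubes. A tile is \textit{connected} if its cubes are connected through common facets, and a connected tile in $\mathbb{Z}^2$ is a \textit{polyomino}. This paper concerns the following problem.

\begin{Problem}[Translational tiling of $\mathbb{Z}^n$ using each of $k$ tiles]\label{pro_main}
Fix $n$ and $k$. Is it decidable, for $k$ given tiles, whether $\mathbb{Z}^n$ has a tiling by their translates in which each of the $k$ tiles occurs?
\end{Problem}

If some of the tiles may be left unused, we speak of the \textit{unrestricted} problem. This is the form in which the results below are stated, and for $k=1$ the two forms coincide.

Yang and Zhang \cite{yz3} proved undecidability for three connected tiles in $\mathbb{Z}^4$. Every tiling in their reduction uses all three tiles, so their theorem holds for both forms. Kim \cite{kim2} reached two connected tiles in $\mathbb{Z}^3$. Demaine and Langerman \cite{dl}, building on \cite{gt,oai}, reached one. In the plane, the problem for one tile is decidable \cite{bn,bh}. Undecidability is known there for three tiles \cite{mit} and for two tiles \cite{ys}, but these constructions need disconnected tiles. For polyominoes, Ollinger's bound of eleven \cite{oll} was lowered in several steps to seven \cite{yz7} and five \cite{kim5}, and the best known bound is four, due to Stade \cite{st}.

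Our main result brings the parameters $(n,k)=(4,3)$ of \cite{yz3} down to $(2,2)$ for Problem \ref{pro_main}, with connected tiles. The \textit{domino} is always the horizontal one, $\{(0,0),(1,0)\}$.

\begin{Theorem}[Undecidability with a Polyomino and a Domino]\label{thm_main}
It is undecidable, given a simply connected polyomino $P$, whether $\mathbb{Z}^2$ has a tiling by translates of $P$ and of the domino in which both tiles occur.
\end{Theorem}

Theorem \ref{thm_main} is sharp in three respects. With one tile the planar problem is decidable. In dimension one, tilings are the two-way infinite walks in a finite graph, so the problem is decidable for any number of tiles. If the domino is replaced by a single cell, the answer is always yes.

The same construction gives a theorem with no condition on which tiles are used. Undecidability results for cofinite regions go back to J.~Yang \cite{jy}.

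\begin{Theorem}[Undecidability with Four Cells Removed]\label{thm_hole}
Let $R=\mathbb{Z}^2\setminus\{(\pm1,0),(\pm2,0)\}$. It is undecidable, given a simply connected polyomino $P$, whether $R$ can be tiled by translates of $P$ and of the domino.
\end{Theorem}

We do not settle the unrestricted problem for two or three polyominoes in the whole plane. Our pairs are trivial instances of it, since the domino tiles the plane alone.

Both theorems are proved by reduction from Wang tiles \cite{wang}. These are unit squares with colored sides, to be placed on the grid without rotation so that touching sides agree in color. By compactness, a finite set of Wang tiles that tiles a quadrant also tiles the plane. The only other outside result we need is the following.

\begin{Theorem}[\cite{berger}]\label{thm_berger}
It is undecidable whether a given finite set of Wang tiles can tile the plane.
\end{Theorem}

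Simulating matching rules by bumps and dents goes back to Golomb \cite{gol}, and storing a whole set of Wang tiles in one large tile goes back to Ollinger \cite{oll}. As in Stade's construction \cite{st}, information is carried by the offsets between neighboring tiles, and the gaps of varying size are filled in. The main difficulty here is that only one tile is available to restrict the offsets, so repeating the same offsets everywhere tends to produce an unwanted periodic tiling. We force the copies of $P$ into a honeycomb, and we shape $P$ so that two opposite copies overlap in every centrally symmetric hexagon.

Section \ref{sec_plane} constructs $P$ and proves Theorem \ref{thm_main}. Section \ref{sec_hole} derives Theorem \ref{thm_hole}. Section \ref{sec_conclu} discusses what remains open.

\section{Undecidability of Tiling the Plane}\label{sec_plane}

Fix a finite set of Wang tiles. We may assume that some two of them, not necessarily distinct, match horizontally, and that some two match vertically.

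\subsection{Encoding Wang Tiles by Vectors}

Let $H$ be the honeycomb graph with vertices $A_{ij}$ and $B_{ij}$ ($i,j\in\mathbb{Z}$) and directed edges of three types:
$$a\text{-edges } B_{ij}\to A_{i+1,j},\qquad b\text{-edges } B_{ij}\to A_{i,j+1},\qquad c\text{-edges } A_{ij}\to B_{ij}.$$
The \textit{face} $(i,j)$ is the hexagon in Figure \ref{fig_face}. It has two \textit{sides}: the west side $S\to W_1\to W_2\to N$ and the east side $S\to E_1\to E_2\to N$. Each side has one edge of each type. Let $\bar H$ be the finite graph obtained by reading $i$ and $j$ modulo $8$.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}
\node (S) at (0,0) {$S=B_{ij}$};
\node (W1) at (-2.6,1.1) {$W_1=A_{i,j+1}$};
\node (W2) at (-2.6,2.4) {$W_2=B_{i,j+1}$};
\node (E1) at (2.6,1.1) {$E_1=A_{i+1,j}$};
\node (E2) at (2.6,2.4) {$E_2=B_{i+1,j}$};
\node (N) at (0,3.5) {$N=A_{i+1,j+1}$};
\draw[->] (S)--(W1) node[midway,below left]{$b$};
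\draw[->] (W1)--(W2) node[midway,left]{$c$};
\draw[->] (W2)--(N) node[midway,above left]{$a$};
\draw[->] (S)--(E1) node[midway,below right]{$a'$};
\draw[->] (E1)--(E2) node[midway,right]{$c'$};
\draw[->] (E2)--(N) node[midway,above right]{$b'$};
\end{tikzpicture}
\end{center}
\caption{The face $(i,j)$ of the honeycomb.}\label{fig_face}
\end{figure}

Put $s_m=1$ if $m\equiv0,1\pmod 4$, and $s_m=-1$ otherwise. Put $\mu(A_{ij})=-s_{i-j}/2$ and $\mu(B_{ij})=s_{i-j}/2$. The \textit{shift} of an edge $e=(u\to v)$ of $H$ or $\bar H$ is $\sigma(e)=\mu(v)-\mu(u)$. It lies in $\{-1,0,1\}$, and it equals $\pm1$ for a $c$-edge.

\begin{Fact}\label{fct_shift}
Let $a,b,c$ be the edges of either side of a face, and let $a',b',c'$ be those of the other side. Then $\sigma(a)=\sigma(b)$ and $\sigma(a')-\sigma(b)=\sigma(c)$.
\end{Fact}

Indeed, let $m=i-j$, $s=s_m$ and $t=s_{m+1}=-s_{m-1}$. On the west side the $a$-edge and the $b$-edge have shift $(t-s)/2$, and the $c$-edge has shift $-t$. On the east side the corresponding values are $(-t-s)/2$ and $t$.

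Next we define the \textit{label graph} $G$. Its vertices are the pairs $(v,w)$, where $v$ is a vertex of $\bar H$ and $w$ is a Wang tile. Over an edge $u\to v$ of $\bar H$ there is an edge $(u,w)\to(v,w')$ in the following cases:
\begin{itemize}
\item $u\to v$ is an $a$-edge, and the east color of $w$ is the west color of $w'$;
\item $u\to v$ is a $b$-edge, and the north color of $w$ is the south color of $w'$;
\item $u\to v$ is a $c$-edge, and $w=w'$.
\end{itemize}
The edge of $\bar H$ under an edge $e$ of $G$ is its \textit{shadow} $\bar e$. The type and the shift of $e$ are those of $\bar e$. From now on the letters $a,b,c$, with or without indices, denote edges of $G$ of the corresponding types.

Give the $M$ vertices of $G$ the distinct codes $10^1,\dots,10^M$, and put
$$Z=10^M,\qquad \Gamma=100Z,\qquad \Lambda=20\Gamma,\qquad L=\Lambda-40Z.$$
The \textit{vector} of an edge $e=(u\to v)$ of $G$ is
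$$\big(\kappa\Lambda+\sigma(e)\Gamma+\mathrm{code}(v)-\mathrm{code}(u),\ h\big),$$
where $(\kappa,h)$ is $(1,1)$, $(-1,3)$ or $(0,32)$ for type $a$, $b$ or $c$, respectively. The codes contribute less than $Z$ in absolute value.

A formal integer combination of edges is a \textit{circulation} if the inflow equals the outflow at every vertex.

\begin{Lemma}\label{lem_rel}
Suppose that a signed sum of the vectors of at most eight edges of $G$, with repetitions allowed, has first coordinate $0$. Then the same signed sum of edges is a circulation in $G$. Its shadow is either zero or one side of a face of $\bar H$ minus the other side.
\end{Lemma}

\begin{proof}
The total contribution of the codes is a multiple of $\Gamma$ of absolute value less than $8Z$, so it is $0$. It is a combination of distinct powers of $10$ with coefficients of absolute value at most $8$, so every coefficient is $0$. Thus we have a circulation in $G$, and its shadow is a circulation in $\bar H$.

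An integer circulation is a sum of simple cycles with no cancellation between them. A simple cycle of $\bar H$ that does not lift to a cycle of $H$ has at least eight $a$-edges or at least eight $b$-edges. Edges of the same type never meet, so its length is at least $16$. In the honeycomb $H$, the only simple cycles of length at most $8$ are the faces. Hence the shadow consists of at most one cycle, and that cycle is a face.
\end{proof}

In particular, different edges of $G$ have different vectors. We use the same letter for an edge and its vector.

A \textit{triple} is any choice $\tau=(a,b,c)$ of three edges of $G$, one of each type. Write $(p,q,r)=(\sigma(a),\sigma(b),\sigma(c))$. Each triple belongs to exactly one of three classes:
\begin{itemize}
\item it is \textit{wide} if $p>q$;
\item it is \textit{narrow} if $r=1$ and $q-p\in\{0,1\}$;
\item otherwise it is \textit{crowded}, and then $p+r-q\le-1$.
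\end{itemize}
We call $\tau$ a \textit{side triple} if $\bar a,\bar b,\bar c$ form a side of a face. By Fact \ref{fct_shift}, a side triple is never wide.

We call the following vectors \textit{permitted}:
$$a,\quad b,\quad b-a,\quad c,\quad a+c,\quad b+c\qquad\text{for all edges } a,b,c,$$
and also $a+b+c$ for all side triples. To each wide or narrow triple we attach a \textit{forbidden} vector
$$z_\tau=a+b+c\quad(\tau\text{ wide}),\qquad z_\tau=b+c-a\quad(\tau\text{ narrow}).$$

\subsection{Building Blocks}

The tile $P$ will have a long bottom bar and a long top bar. We need to bend these bars so that they collide under every forbidden translation and under no permitted one. We first do this in a coarse grid, whose two coordinates are called the \textit{column} and the \textit{level}.

The \textit{bottom nodes} are the points $(x,0)$ and the \textit{top nodes} are the points $(x,30)$, where $x\in\mathbb{Z}$ and $|x|\le L$. Draw an \textit{arc} with vector $d$ and weight $\omega$ from a node $u$ to a node $v$ whenever
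$$v+d=u+(0,\omega),\qquad d\text{ is permitted},\qquad 1\le\omega\le6.$$
The complete list of arcs is as follows.
\begin{center}
\begin{tabular}{c|ccc|cccc}
 & \multicolumn{3}{c|}{within one bar} & \multicolumn{4}{c}{from top to bottom}\\ \hline
vector & $a$ & $b$ & $b-a$ & $c$ & $a+c$ & $b+c$ & $a+b+c$\\
weight & $1$ & $3$ & $2$ & $2$ & $3$ & $5$ & $6$
\end{tabular}
\end{center}

For a wide or narrow triple $\tau$, put
$$(\xi_\tau,\lambda_\tau)=\begin{cases}\big(\max(q,q+r)\,\Gamma,\ 6\big)&\text{if $\tau$ is wide},\\ \big(-\Lambda+50Z(q-p+1),\ 4\big)&\text{if $\tau$ is narrow}.\end{cases}$$
Let $u_\tau=(\xi_\tau,30)$ and $v_\tau=u_\tau+(0,\lambda_\tau)-z_\tau$. Then $u_\tau$ is a top node, and $v_\tau$ has level $0$. The column of $v_\tau$ is within $6\Gamma$ of $0$ in the wide case, and within $3Z$ of $\Lambda-50Z(q-p+1)$ in the narrow case. So $v_\tau$ is a bottom node. The next lemma is the key step. It allows us to raise $u_\tau$ by $\lambda_\tau$ levels without pushing $v_\tau$ away.

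\begin{Lemma}\label{lem_path}
Every directed path from $u_\tau$ to $v_\tau$ has total weight at least $\lambda_\tau+1$.
\end{Lemma}

\begin{proof}
Suppose that some path has weight at most $\lambda_\tau\le 6$. Exactly one of its arcs goes from top to bottom. By the table, its vectors involve at most five edges of $G$ in total. Their sum has the same first coordinate as $z_\tau$, so Lemma \ref{lem_rel} applies to this sum minus $z_\tau$. Let $C$ be the shadow of this difference. Either $C=0$, or $C$ is the difference of the two sides of a face. In both cases the signed number of edges of each type is the same in the path as in $z_\tau$. Hence the path involves exactly one $b$-edge $b_1$ and exactly one $c$-edge $c_1$.

\smallskip
\noindent\textit{The narrow case.} The signed number of $a$-edges is $-1$. So the path has exactly two arcs, with vectors $c_1$ and $b_1-a_1$ in some order, and
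$$C=(\bar a+\bar b_1+\bar c_1)-(\bar a_1+\bar b+\bar c).$$
If $C\ne0$, then $\bar b,\bar c$ lie on one side of a face and $\bar a$ lies on the other. Fact \ref{fct_shift} gives $p-q=r=1$, which is false. So $C=0$, and $a_1,b_1,c_1$ have shifts $p,q,1$. If $c_1$ comes first, the middle node of the path has column at most $-\Lambda+Z<-L$. If $b_1-a_1$ comes first, that column is at least $\Lambda-2Z>L$. Both are impossible.

\smallskip
\noindent\textit{The wide case.} Put $x=\max(q,q+r)$, so that $\xi_\tau=x\Gamma$. Since $p>q$ and $r=\pm1$, we have $x\le\min(p,p+r)$.

A \textit{partial sum} is the sum of the vectors of an initial part of the path. Its first coordinate has the form $\kappa\Lambda+g\Gamma+\theta$. Here $\kappa$ is the signed number of $a$-edges minus the number of $b$-edges, $g$ is the signed sum of the shifts, $|g|\le5$ and $|\theta|\le5Z$. The node reached has column $x\Gamma-\kappa\Lambda-g\Gamma-\theta$, which must lie in $[-L,L]$. Therefore
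\begin{equation}\label{eq_cover}
|\kappa|\le1,\qquad \kappa=1\Rightarrow g<x,\qquad \kappa=-1\Rightarrow g>x.
\end{equation}
By the choice of $x$, it follows that
\begin{equation}\label{eq_bad}
\text{no partial sum has shadow }\ \bar a,\ \ \bar a+\bar c,\ \ \bar b\ \text{ or }\ \bar b+\bar c.
\end{equation}

Suppose first that no arc has a vector of the form $b_1-a_2$. Then the path involves just three edges $a_1,b_1,c_1$. Since $\tau$ is not a side triple, $C=0$, so these edges have the same shadows as $a,b,c$. They do not form a side triple either, so $a_1$ and $b_1$ belong to different arcs. The partial sum ending with the earlier of these two arcs contradicts \eqref{eq_bad}.

Suppose now that one arc has vector $b_1-a_2$. The other arcs contain two $a$-edges, both with positive sign. This arc lowers $\kappa$ by $2$, hence from $1$ to $-1$. So one of the two $a$-edges, say $a_1$, comes before it, and the other, say $a_3$, comes after it. Applying \eqref{eq_cover} at both ends of the arc gives $\sigma(b_1)-\sigma(a_2)\ge2$. We have
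$$C=(\bar a_1+\bar a_3+\bar b_1+\bar c_1)-(\bar a+\bar a_2+\bar b+\bar c).$$
If $C\neq0$, then $\bar b_1$ lies on one side of a face, and the other side consists of $\bar b$, $\bar c$ and one of $\bar a,\bar a_2$. It cannot be $\bar a$, because $\tau$ is not a side triple. It cannot be $\bar a_2$, because Fact \ref{fct_shift} would give $|\sigma(b_1)-\sigma(a_2)|=1$. Thus $C=0$. So $\bar b_1=\bar b$, $\bar c_1=\bar c$, and $\bar a_1$ equals $\bar a$ or $\bar a_2$. In the first case the partial sum just before the arc $b_1-a_2$ contradicts \eqref{eq_bad}. In the second case the partial sum just after it does.
\end{proof}

Let $\mathrm{dist}(u,v)$ be the least weight of a directed path from $u$ to $v$, or $\infty$ if there is none. Define the \textit{profile} of $\tau$ on the nodes by
$$\varphi_\tau(v)=\max\big(0,\ 7\lambda_\tau-6\,\mathrm{dist}(u_\tau,v)\big).$$
Lemma \ref{lem_path}, the bound $\lambda_\tau\le6$ and the triangle inequality give the following.

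\begin{Fact}\label{fct_profile}
We have $0\le\varphi_\tau\le42$, $\varphi_\tau(u_\tau)=7\lambda_\tau$ and $\varphi_\tau(v_\tau)=0$. For every arc from $u$ to $v$ of weight $\omega$, we have $\varphi_\tau(v)\ge\varphi_\tau(u)-6\omega$.
\end{Fact}

We now pass from the coarse grid to cells. Let $K$ be the number of wide or narrow triples. One column is $1000(K+2)$ cells wide, and one level is $28$ rows high. If $X$ is a set of cells and $d=(x,y)$ is a coarse vector, then $X+d$ means the translate of $X$ by $(1000(K+2)x,\,28y)$.

Column $x$ contains $K+2$ \textit{sites}, at the abscissae $1000((K+2)x+i)$ for $0\le i\le K+1$. Sites $0$ and $1$ are \textit{plain}. The other $K$ sites are assigned to the wide and narrow triples, in the same order in every column. There are three kinds of building blocks.

\begin{itemize}
\item \textbf{Strands.} Take a run of consecutive sites with an integer \textit{height} at each, where consecutive heights differ by at most $500$. Interpolate linearly to get a function $f$. The strand is the union of the $2\times2$ squares with lower left cell $(t,\lfloor f(t)\rfloor)$, for all even $t$ in the domain of $f$. Consecutive squares differ in height by at most $1$, so a strand is connected. If one strand is at least $4$ higher than another at all their common sites, then it stays above the other throughout, and the two do not touch.

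\item \textbf{Locks.} Let $j\in\{1,2,3\}$, let $(x,y)$ be a coarse point, and put $o=1000(K+2)x+100j$. The $j$-lock at $(x,y)$ consists of the cells of row $28y+2$ with abscissae $o-10,\dots,o+19$, except for the two cells with abscissae $o$ and $o+2j+1$.

\item \textbf{Keys.} A $j$-key at $(x,y)$ consists of these two missing cells, called its \textit{prongs}, and a rectangular stem. The stem covers the abscissae $o-10,\dots,o+19$ and rises from row $28y+3$ to a specified strand.
\end{itemize}
Locks and keys lie between the two plain sites of their column. Those with different $j$ use disjoint sets of abscissae.

\subsection{The Set of Two Tiles}

The first tile is the domino. The second is the \textit{encoder} $P$, shown in Figure \ref{fig_encoder}. Its \textit{skeleton} consists of five strands and four posts.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[x=0.25cm,y=0.17cm]
\draw[very thick] (-19.6,0)--(19.6,0) node[right]{bottom bar};
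\draw[very thick] (-19.6,30)--(19.6,30) node[right]{top bar};
\draw[very thick] (-2,0)--(-2,2)--(2,2)--(2,15)--(-12,15) node[left]{arm};
\draw[very thick] (-2,15)--(-2,28)--(2,28)--(2,30);
\foreach \x in {-0.7,0,0.7}
{
\draw[blue] (-10+\x,30)--(-10+\x,29);
\draw[blue] (10+\x,30)--(10+\x,28);
\draw[blue] (-10+\x,0)--(-10+\x,-1);
\draw[blue] (10+\x,0)--(10+\x,-2);
\draw[blue] (-10+\x,15)--(-10+\x,3);
}
\fill[red] (9.5,30) rectangle (10.5,30.6);
\fill[red] (-10.5,30) rectangle (-9.5,31.4);
\fill[red] (9.5,0) rectangle (10.5,0.6);
\node at (10,32.3) {$\ell_1$};
\node at (-10,33) {$\ell_2$};
\node at (10,2.3) {$\ell_3$};
\node at (-19.6,-4) {$-L$};
\node at (-10,-4) {$-10\Gamma$};
\node at (0,-4) {$0$};
\node at (10,-4) {$10\Gamma$};
\node at (19.6,-4) {$L$};
\end{tikzpicture}
\end{center}
\caption{The encoder, with locks in red and keys in blue. The bends of the strands are not drawn.}\label{fig_encoder}
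\end{figure}

The \textit{bottom bar} ($y=0$) and the \textit{top bar} ($y=30$) run over all sites of the columns $|x|\le L$. Their height is $28y$ at a plain site, and $28y+4\varphi_\tau(x,y)$ at the site of $\tau$ in column $x$. Note that $4\varphi_\tau\le168$. By Fact \ref{fct_profile}, an arc of weight $\omega$ leaves a difference in height of at least $28\omega-24\omega=4\omega$. Also, at the site of $\tau$, the node $u_\tau$ is raised by exactly $\lambda_\tau$ levels while $v_\tau$ stays in place. This proves the next fact.

\begin{Fact}\label{fct_bars}
Compare the bars of $P$ and $P+d$ at a common site.
\begin{enumerate}
\item If $d$ is $a$, $b$ or $b-a$, then each bar of $P+d$ is higher than the same bar of $P$ by at least $4$, $12$ or $8$, respectively.
\item If $d$ is any other permitted vector, then the bottom bar of $P+d$ is at least $4$ higher than the top bar of $P$.
\end{enumerate}
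If $d$ is a forbidden vector, then $P$ and $P+d$ overlap.
\end{Fact}

The rest of the skeleton joins the two bars while winding around the ends of the neighbors' bars. The \textit{lower strand} and the \textit{upper strand} run over all sites of the columns $|x|\le2\Gamma$.
\begin{itemize}
\item At each site, the lower strand is $4$ higher than the highest bottom bar present there among those of $P$ and of all $P+a$. Its heights lie in $[4,200]$.
\item At each site, the upper strand is $4$ lower than the lowest top bar present there among those of $P$ and of all $P-a$. Its heights lie in $[808,1004]$.
\item The \textit{arm} is a strand of constant height $420$ (level $15$) over the columns $-12\Gamma\le x\le2\Gamma$.
\end{itemize}
The posts are vertical rectangles of width $2$. At site $0$ of column $-2\Gamma$, two posts join the bottom bar to the lower strand and the arm to the upper strand. At site $0$ of column $2\Gamma$, two posts join the lower strand to the arm and the upper strand to the top bar. We call these three strands and four posts the \textit{web}. It lies between the two bars.

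\begin{Fact}\label{fct_web}
If $d$ is $a$, $b$ or $b-a$, then the skeletons of $P$ and $P+d$ are disjoint.
\end{Fact}

\begin{proof}
Bars of the same name are disjoint by Fact \ref{fct_bars}, and a top bar is far above a bottom bar. The two webs have no column in common. For $d=b-a$, neither web has a column in common with the other tile. It remains to compare the web of $P$ with the bars of $P\pm a$ and $P\pm b$.

The top bars of $P+a$ and $P+b$ are above the top bar of $P$, and the bottom bars of $P-a$ and $P-b$ are below the bottom bar of $P$. The tiles $P+a$ and $P-b$ lie to the right of column $-\Gamma$, so they miss the two left posts. Likewise, $P+b$ and $P-a$ miss the two right posts. The four remaining bars avoid the rest of the web for the following reasons.
\begin{itemize}
\item The bottom bar of $P+a$ is at least $4$ below the lower strand, by definition.
\item The bottom bar of $P+b$ is at least $8$ above those of $P$ and of every $P+a$, by Fact \ref{fct_bars}. So it is at least $4$ above the lower strand. Its height is at most $252$, so it is below the arm.
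\item The top bar of $P-a$ is at least $4$ above the upper strand, by definition.
\item The top bar of $P-b$ is at least $8$ below those of $P$ and of every $P-a$, by Fact \ref{fct_bars}. So it is at least $4$ below the upper strand. Its height is at least $756$, so it is above the arm.\qedhere
\end{itemize}
\end{proof}

To finish the encoder, attach a $j$-lock at $\ell_j$ for $j=1,2,3$, where
$$\ell_1=(10\Gamma,30),\qquad \ell_2=(-10\Gamma,31),\qquad \ell_3=(10\Gamma,0).$$
The first and third locks rest on the bars. The second rests on a rectangular \textit{pedestal} of width $30$ that joins it to the top bar. Letting $a,b,c$ range over all edges of their types, put
$$D_1=\{c\}\cup\{a\},\qquad D_2=\{c\}\cup\{b\},\qquad D_3=\{a\}\cup\{-b\}.$$
For each $j$ and each $d\in D_j$, attach a $j$-key at $\ell_j-d$, as follows.
\begin{center}
\begin{tabular}{c|cc|cc|cc}
$j$ & \multicolumn{2}{c|}{$1$} & \multicolumn{2}{c|}{$2$} & \multicolumn{2}{c}{$3$}\\
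$d$ & $c$ & $a$ & $c$ & $b$ & $a$ & $-b$\\ \hline
column, to within $\Gamma+Z$ & $10\Gamma$ & $-10\Gamma$ & $-10\Gamma$ & $10\Gamma$ & $-10\Gamma$ & $-10\Gamma$\\
level & $-2$ & $29$ & $-1$ & $28$ & $-1$ & $3$\\
stem rises to & bottom & top & bottom & top & bottom & arm
\end{tabular}
\end{center}

The five strands do not touch one another, and the four posts join them in a path. Each lock (with its pedestal) and each key is attached to one strand along one segment, and touches nothing else. So $P$ is a simply connected polyomino. It is computable from the Wang tiles.

\begin{Fact}\label{fct_lock}
Let $j\in\{1,2,3\}$.
\begin{enumerate}
\item For distinct $d,d'\in D_j$, the tiles $P$ and $P+d-d'$ overlap.
\item If $X$ is an encoder in a tiling of $\mathbb{Z}^2$ by encoders and dominoes, then $X+d$ belongs to the tiling for exactly one $d\in D_j$.
\end{enumerate}
\end{Fact}

\begin{proof}
For every $d\in D_j$, the tile $P+d$ covers the two missing cells of the $j$-lock of $P$. This gives the first statement, and uniqueness in the second.

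For existence, consider the left missing cell of the $j$-lock of $X$. Both of its horizontal neighbors are in $X$. So it forms a maximal horizontal run of length $1$ in the tile that covers it. The domino has no such run, and the only such runs in $P$ are the prongs. The other prong of the same key is in the same row, at distance $3$, $5$ or $7$. The only other cell of that row within distance $7$ that is not in $X$ is the right missing cell. Hence the key is a $j$-key that fits the lock exactly, and its tile is $X+d$ with $d\in D_j$.
\end{proof}

\subsection{Tiling Pattern and Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_berger}, it suffices to show that the Wang tiles tile the plane if and only if there is a tiling using both the encoder and the domino. Suppose first that we have a tiling by encoders and dominoes that contains an encoder.

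\begin{itemize}
\item (\textbf{Encoders alternate between two roles.}) An encoder $X$ has \textit{role $A$} if some $X+c$ is in the tiling, and \textit{role $B$} otherwise. We use Fact \ref{fct_lock} throughout.

If $X$ has role $B$, then its first two locks give unique tiles $X+a$ and $X+b$. Both have role $A$. Otherwise the tiling would contain a tile $X+a'+b'$, and this overlaps $X$ because $a',-b'\in D_3$.

If $X$ has role $A$, then the unique tile $Y=X+c$ has role $B$. Otherwise the first lock of $Y$ would exclude all tiles $Y+a$, so its third lock would give a tile $Y-b=X+c-b$. This overlaps $X$ because $c,b\in D_2$.

\item (\textbf{The encoders form a honeycomb.}) Start from an encoder $S$ with role $B$. Following steps of types $b,c,a$ leads to an encoder $N$, and following steps of types $a,c,b$ leads to an encoder $N'$. These two are at the same level, and they differ by a whole number of columns that is less than $7\Gamma$. Their bottom bars therefore overlap at a plain site, so $N=N'$.

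The two moves ``$a$, then $c$'' and ``$b$, then $c$'' thus commute on the encoders with role $B$. Iterating them, we assign an encoder to each vertex of the faces $(i,j)$ of $H$ with $i,j\ge0$. Each edge of these faces gets a \textit{label}, namely the edge of $G$ of the same type whose vector is the displacement along it.

\item (\textbf{Symmetric hexagons are impossible.}) Name the encoders and the labels of one of these faces as in Figure \ref{fig_face}. Then $a+b+c=a'+b'+c'$, and Lemma \ref{lem_rel} applies. Suppose that $\bar a=\bar a'$, $\bar b=\bar b'$ and $\bar c=\bar c'$.

If $(a,b,c)$ is wide, then $N=S+a+b+c$ overlaps $S$ by Fact \ref{fct_bars}. If it is narrow, then so is $(a',b,c)$, and $W_2=E_1+b+c-a'$ overlaps $E_1$ by the same fact. If it is crowded, consider $E_2=W_1+a'+c'-b$. This displacement has level $30$, and its first coordinate is positive and at most $2\Lambda-\Gamma+3Z<2L$. So the bottom bar of $E_2$ overlaps the top bar of $W_1$ at a plain site.

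Each case is a contradiction. By Lemma \ref{lem_rel}, the six labels form a cycle of $G$ lying over a face of $\bar H$.

\item (\textbf{All hexagons have the same orientation.}) Call a face \textit{direct} if the labels of its west side lie over a west side, and \textit{reversed} if they lie over an east side. At each corner of the face, the two labels share an endpoint in $G$. By Figure \ref{fig_face}, this endpoint has the same letter ($A$ or $B$) as the corner if the face is direct, and the other letter if it is reversed.

The faces $(i,j)$, $(i+1,j)$ and $(i,j+1)$ surround the vertex $A_{i+1,j+1}$. Two of them have the same orientation, so all three labels at this vertex share one endpoint. If the third face had the other orientation, then two edges of $G$ of different types would share both endpoints, which is impossible. Hence the faces are all direct or all reversed.

\item (\textbf{The labels give a Wang tiling.}) For $i,j\ge1$, let $w(i,j)$ be the Wang tile in the label of the edge $A_{ij}\to B_{ij}$. In the direct case, the label of $B_{ij}\to A_{i+1,j}$ goes from a vertex with Wang tile $w(i,j)$ to a vertex with Wang tile $w(i+1,j)$. So these two tiles match horizontally. The $b$-edges give the vertical matches in the same way. In the reversed case the tail and the head of each label are exchanged, so we get valid matches by placing $w(i,j)$ at $(-i,-j)$. In both cases the Wang tiles tile a quadrant, and hence the plane.
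\end{itemize}

Conversely, suppose that $w(i,j)$ is a Wang tiling of the plane.

\begin{itemize}
\item (\textbf{Placing the encoders.}) Pair $A_{ij}$ and $B_{ij}$, read modulo $8$, with $w(i,j)$. This sends vertices and edges of $H$ to vertices and edges of $G$. For $v\in\{A_{ij},B_{ij}\}$, place a translate of $P$ at column
$$(i-j)\Lambda+\mu(v)\Gamma+\mathrm{code}(v,w(i,j)),$$
and at level $33i+35j$ if $v=A_{ij}$, or $33i+35j+32$ if $v=B_{ij}$. The displacement along each edge of $H$ is the vector of its image in $G$. Call $i-j$ the \textit{index} of this encoder. Encoders whose indices differ by more than $2$ have no common column.

\item (\textbf{The skeletons are disjoint.}) Let \textit{chain} $t$ consist of the encoders $B_{ij}$ with $i+j=t$ and $A_{ij}$ with $i+j=t+1$. It has one encoder of each index. Take two encoders $X$ and $Y$ whose indices differ by at most $2$. If they are in the same chain, then they differ by $\pm a$, $\pm b$ or $\pm(b-a)$, and Fact \ref{fct_web} applies. If their chains are at least two apart, then their levels differ by at least $64$, which exceeds the height of a skeleton.

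Now let $X$ be in chain $t$ and $Y$ in chain $t+1$. We claim that at every common site the bottom bar of $Y$ is at least $4$ above the top bar of $X$. If the indices differ by at most $1$, then the displacement is $c$, $a+c$, $b+c$ or the sum of a side triple, and Fact \ref{fct_bars} applies. If they differ by $2$, there are two cases.

If $X$ is at an $A$-vertex, then $(X,Y)$ is $(W_1,E_2)$ or $(E_1,W_2)$ in some face. By Fact \ref{fct_shift}, the shifts between them sum to $0$. So they are at least $2\Lambda-3Z>2L$ columns apart and have no common site.

If $X$ is at a $B$-vertex, then a path of types $a,c,a$ or $b,c,b$ leads from $X$ to $Y$. Let $m$ be the index of the two intermediate encoders. The common columns of $X$ and $Y$ lie within $2\Gamma$ of $m\Lambda$, so both intermediate encoders cover them. Applying Fact \ref{fct_bars} to the three steps proves the claim.

\item (\textbf{The locks and keys fit.}) Every lock and key lies within $2\Gamma$ columns of $(m+\frac12)\Lambda$ for some integer $m$. Only encoders of indices $m$ and $m+1$ reach these columns. Measure levels modulo $68$, starting from a $B$-encoder of index $m$. The encoders of index $m$ are at levels $0$ and $36$, and those of index $m+1$ are at levels $1$ and $33$. Between the plain sites of such a column, all strands are flat and their levels belong to the list
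$$0,\ 1,\ 16,\ 30,\ 31,\ 33,\ 36,\ 48,\ 63,\ 66.$$
The other pieces can occur only at the following levels.
\begin{center}
\begin{tabular}{c|c|c|c}
$j$ & keys & pedestals & locks\\ \hline
$1$ & $(30,31),\ (34,36),\ (62,63),\ (66,68)$ & & $30,\ 66$\\
$2$ & $(0,1),\ (28,30),\ (32,33),\ (64,66)$ & $(31,32),\ (63,64)$ & $32,\ 64$\\
$3$ & $(0,1),\ (4,16),\ (32,33),\ (36,48)$ & & $0,\ 36$
\end{tabular}
\end{center}
A strand at level $y$ occupies rows $28y$ and $28y+1$. A key listed as $(y,y')$ occupies rows $28y+2$ to $28y'-1$, and a pedestal occupies rows $28y+2$ to $28y'+1$. For each $j$, the open intervals in the table are disjoint and contain no level of a strand. Within its $30$ abscissae, a lock shares its row only with the prongs of a key that fits it. So no two encoders overlap.

Moreover, every lock receives a key. A $B$-encoder has neighbors at displacements $a\in D_1\cap D_3$ and $b\in D_2$. An $A$-encoder has neighbors at displacements $c\in D_1\cap D_2$ and $-b\in D_3$.

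\item (\textbf{Dominoes fill the gaps.}) Call a domino \textit{aligned} if its left cell has even abscissa. All skeletons, stems and pedestals are unions of aligned dominoes, and so is each lock together with the prongs in it. For each $j$-key that is not in a lock, fill the $2j$ cells between its prongs with $j$ dominoes. These cells and the two prongs again form a union of aligned dominoes. All remaining cells can now be filled with aligned dominoes. The $1$-keys at level $62$ in the table are in no lock, so dominoes do occur.
\end{itemize}
We have obtained a tiling that uses both tiles, and the reduction is complete.
\end{proof}

\section{Undecidability of Tiling the Plane with Four Cells Removed}\label{sec_hole}

\begin{proof}[Proof of Theorem \ref{thm_hole}]
We show that the encoder and the domino tile $R$ if and only if the Wang tiles tile the plane.
\begin{itemize}
\item (\textbf{The holes force an encoder.}) No domino contained in $R$ covers the origin, so every tiling of $R$ contains an encoder. Filling the four removed cells with two dominoes gives a tiling of the plane that uses both tiles. By Section \ref{sec_plane}, the Wang tiles tile the plane.

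\item (\textbf{The holes fit beside a prong.}) Given a Wang tiling, take the tiling built in Section \ref{sec_plane}, and choose a $1$-key that is in no lock. The two cells to the right of its left prong form a domino of the tiling, and so do the two cells to the left. Translate this prong to the origin and remove these two dominoes. The result is a tiling of $R$.
\end{itemize}
The theorem now follows from Theorem \ref{thm_berger}.
\end{proof}

\section{Conclusion}\label{sec_conclu}

We have shown that two polyominoes, one of them the domino, make Problem \ref{pro_main} undecidable in the plane. As usual, aperiodicity follows: some simply connected polyomino occurs in a tiling with the domino, but in no such tiling with two independent periods. Otherwise we could decide the problem by searching simultaneously for a periodic tiling containing $P$ and for a square around a copy of $P$ that cannot be covered without overlaps.

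Our construction needs a first encoder to be present, either by assumption or because of a finite hole. Without one, the following question from \cite{st} is still open.

\begin{Problem}[The unrestricted problem with two or three polyominoes]
Is it decidable whether two, or three, given polyominoes tile the plane by translations, when some of them may be left unused?
\end{Problem}

The gaps between the encoders in our tilings have height bounded by an absolute constant. One way to approach the case of three polyominoes would be to replace the domino by two fillers that can fill such gaps but cannot tile the plane by themselves. We do not know whether such a pair exists.

\end{document}
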